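\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Liealg}{\mathrm{Lie}_{\mathrm{alg}}}
\newcommand{\Liehol}{\mathrm{Lie}_{\mathrm{hol}}}
\newcommand{\VFalg}{\mathrm{VF}_{\mathrm{alg}}}
\newcommand{\VFhol}{\mathrm{VF}_{\mathrm{hol}}}

\title[The density property for Gizatullin surfaces]{A short proof of the density property for a class of Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andrist's theorem that the smooth Gizatullin surfaces defined by Dubouloz's equations have the density property. It rests on one identity between double Lie brackets. The proof also yields the algebraic density property for Gizatullin surfaces with reduced degenerate fibre, and for those that are homogeneous under algebraic automorphisms.
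\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof that a large family of affine surfaces has the density property. This notion goes back to the work of Anders\'en and Lempert \cite{AL} on $\CC^n$ and was formulated by Varolin.

For a complex manifold $X$ we write $\VFhol(X)$ for the holomorphic vector fields and $\Liehol(X)$ for the Lie algebra generated by the $\CC$-complete ones. For an affine variety, $\VFalg(X)$ and $\Liealg(X)$ are defined in the same way from algebraic vector fields.

\begin{definition}[\cite{Var1}, \cite{KLL}]
We say that $X$ has
\begin{enumerate}
\item the \emph{density property} if $\Liehol(X)$ is dense in $\VFhol(X)$ for locally uniform convergence;
\item the \emph{algebraic density property} if $\Liealg(X)=\VFalg(X)$;
\item the \emph{algebraic density property relative to a subvariety} $A$, with ideal $\mathcal I_A$, if for some $\ell$ the complete algebraic fields vanishing on $A$ generate a Lie algebra that contains $\mathcal I_A^\ell V$ for all $V\in\VFalg(X)$ vanishing on $A$.
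\end{enumerate}
\end{definition}

\begin{definition}
A \emph{Gizatullin surface} is an irreducible normal affine surface, other than $\CC\times\CC^\ast$, that can be completed by a linear chain of smooth rational curves.
\end{definition}

The density property was proved for Danielewski surfaces by Kaliman and Kutzschebauch \cite{KKhyper}, for Danilov--Gizatullin surfaces by Donzelli \cite{Don}, and for the surfaces completed by four rational curves by Andrist, Kutzschebauch and Poloni \cite{AKP}. Andrist \cite{And} then treated chains of any length, using equations of Dubouloz that we recall in Section \ref{secequations}. His main result is the following.

\begin{theorem}[\cite{And}]
\label{thmmain}
Every smooth Gizatullin surface given by the equations \eqref{eq1} and \eqref{eq2} has the density property.
\end{theorem}

As in \cite{And}, the polynomials in the equations may have multiple roots. Simple roots correspond to a reduced degenerate fibre, and in that case we can strengthen the conclusion.

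\begin{cor}
\label{correduced}
Let $S$ be a smooth Gizatullin surface with a $\CC^+$-action whose quotient map has at most one degenerate fibre, and assume that this fibre is reduced. Then $S$ has the algebraic density property.
\end{cor}

Most of the argument does not involve the equations, and it gives a statement about all Gizatullin surfaces. The first half below was stated in \cite{And} for Dubouloz's surfaces, and the second half was conjectured there.

\begin{theorem}
\label{thmall}
Every Gizatullin surface has the algebraic density property relative to a finite set. If its algebraic automorphisms act transitively, then it has the algebraic density property.
\end{theorem}

Like the earlier proofs, ours follows the plan of Kaliman and Kutzschebauch \cite{KKcrit}: find a nonzero $\CC[X]$-module inside $\Liealg(X)$. Their bracket formula requires a function that is killed by one complete field and has degree one for another. The compatible tuples of \cite{AFHKS}, which give a short proof for Danielewski surfaces, require such functions as well. In \cite{AKP} and \cite{And} the module is instead built one coordinate at a time, by an induction on Lie brackets through a chain of charts.

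We replace that induction by the identity
\[
[uD,[gD,W]]-[ugD,[D,W]]=D(u)\,W(g)\,D\qquad\text{if } D(g)=0,
\]
in which the vector field $W$ is arbitrary. With it, any two independent $\CC^+$-actions on a surface produce a module of finite codimension. It then suffices to know that no point is a zero of all complete vector fields. Neither transitivity, nor generating sets, nor the criterion of \cite{KKcrit} is needed. Bracket combinations in which derivatives cancel are familiar from the theory of Lie algebras of vector fields, see e.g.\ \cite{BF}, but we have not found this identity in the literature.

\bigskip
Sections \ref{secequations} and \ref{seccharts} set up the equations and the charts. Section \ref{secmove} shows that every point is moved by a complete vector field. Section \ref{secmodule}, which can be read first, constructs the module. The results above are deduced in Section \ref{secdensity}, and Section \ref{secgeom} lists some consequences.

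\section{Defining Equations}
\label{secequations}

Fix $d\geq1$, numbers $\lambda_1,\dots,\lambda_d\in\CC$ and nonzero polynomials $\tilde P_1,\dots,\tilde P_d$ in one variable. Put $P_i(z)=(z-\lambda_i)\tilde P_i(z)$. The set $S\subset\CC^{d+2}$ is defined by
\begin{align}
\label{eq1}
z_0z_{i+1}&=\tilde P_1(z_1)\cdots\tilde P_{i-1}(z_{i-1})P_i(z_i), && 1\leq i\leq d,\\
\label{eq2}
(z_{m-1}-\lambda_{m-1})z_{i+1}&=z_m\tilde P_m(z_m)\cdots\tilde P_{i-1}(z_{i-1})P_i(z_i), && 2\leq m\leq i\leq d.
\end{align}
Until the end of Section \ref{secmove} we assume that $S$ is a smooth irreducible surface, and we write $B=\CC[S]$.

The two families merge in the following notation, where $\lambda_0=0$:
\begin{align*}
a_i&=z_i-\lambda_i\quad(0\leq i<d), & a_d&=1,\\
b_i&=z_i\quad(1<i\leq d+1), & b_1&=1,\\
R_i&=\tilde P_i(z_i)\quad(1\leq i<d), & R_d&=P_d(z_d).
\end{align*}
The equations become
\begin{equation}
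\tag{$E_{m,i}$}
a_{m-1}\,b_{i+1}=b_m\,R_m\cdots R_i\,a_i,\qquad 1\leq m\leq i\leq d.
\end{equation}
Where $z_0\neq0$, the equations $(E_{1,i})$ express $z_2,\dots,z_{d+1}$ as polynomials of positive degree in $z_1$. They also imply $(E_{m,i})$ there, as one sees after multiplying it by $z_0$. In particular, no $z_i$ is constant on $S$.

\section{Large affine charts}
\label{seccharts}

For $1\leq k\leq l+1\leq d+1$ let $B_{k,l}\subset B$ be the subalgebra generated by $z_{k-1},\dots,z_{l+1}$.

\begin{lemma}
\label{lemtrunc}
If $k-1\leq m\leq l$ and $k\leq m'\leq l+1$, then $B\subset B_{k,l}[1/(a_mb_{m'})]$.
\end{lemma}
\begin{proof}
For $i>l$, equation $(E_{m+1,i})$ expresses $a_mz_{i+1}$ through $z_{m+1},\dots,z_i$. For $i<k-1$, equation $(E_{i+1,m'-1})$ expresses $(z_i-\lambda_i)b_{m'}$ through $z_{i+1},\dots,z_{m'-1}$. Use ascending induction in the first case and descending induction in the second.
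\end{proof}

For $0\leq i\leq d$ put $h_i=a_ib_{i+1}$ and $T_i=\{h_i\neq0\}\subset S$. The lemma with $k=i+1$ and $l=i$ gives $B[1/h_i]=\CC[z_i,z_{i+1},1/h_i]$. Since $\dim S=2$, the functions $z_i,z_{i+1}$ identify $T_0$ and $T_d$ with $\CC^\ast\times\CC$, and every other $T_i$ with $\CC^\ast\times\CC^\ast$. These are essentially the charts of \cite{AKP} and \cite{And}. In them we define
\[
\xi_0=\frac{\partial}{\partial z_1},\qquad
\xi_i=a_i\frac{\partial}{\partial z_i}-z_{i+1}\frac{\partial}{\partial z_{i+1}}\quad(0<i<d),\qquad
\xi_d=\frac{\partial}{\partial z_d}.
\]
Each $\xi_i$ is complete and without zeros on $T_i$, and $\xi_i(h_i)=0$.

\begin{lemma}
\label{lemcutoff}
Let $h$ be holomorphic on $S$, and let $\xi$ be a complete holomorphic vector field on $\{h\neq0\}$ with $\xi(h)=0$. Suppose that $gh^{N_0}\xi$ extends holomorphically to $S$ for some $N_0$ and some nonzero $g\in B$. Then $h^N\xi$ extends to a complete vector field on $S$ for all large $N$. The extension is algebraic if $h$ and $\xi$ are.
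\end{lemma}
\begin{proof}
The poles of $h^{N_0}\xi$ lie along finitely many components of $\{g=0\}$, and $h$ vanishes on these components. So for large $N$ the field $h^N\xi$ is holomorphic on $S$ and zero on $\{h=0\}$. It is complete on $\{h\neq0\}$ because $h$ is constant along the orbits of $\xi$.
\end{proof}

In particular, $h_i^N\xi_i$ is a complete algebraic field on $S$ that has no zeros in $T_i$.

\begin{remark}
\label{remtwo}
For large $N$, both $z_0^N\xi_0$ and $z_{d+1}^N\xi_d$ are locally nilpotent derivations of $B$. The functions $z_0$ and $z_{d+1}$ vanish at $(0,\lambda_1,\dots,\lambda_d,0)\in S$, so the kernels are $B\cap\CC[z_0^{\pm1}]=\CC[z_0]$ and $B\cap\CC[z_{d+1}^{\pm1}]=\CC[z_{d+1}]$. By Section \ref{secequations}, $z_0$ and $z_{d+1}$ are algebraically independent.
\end{remark}

\begin{remark}
\label{removershear}
We will use Varolin's overshears \cite{Var0}. Let $D$ be a locally nilpotent derivation on an affine variety, with $\CC^+$-action $(\tau,q)\mapsto\tau\cdot q$. If $D^2u=0$, then $uD$ is complete. Its flow is
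\[
q\mapsto\tau_t(q)\cdot q,\qquad \tau_t=u\,\frac{e^{tDu}-1}{Du},
\]
where the fraction is an entire function of $t$ and $Du$.
\end{remark}

\section{Moving a point}
\label{secmove}

\begin{proposition}
\label{propmove}
For every $p\in S$ there is a complete holomorphic vector field on $S$ that does not vanish at $p$. If all $P_i$ have simple roots, it can be chosen algebraic.
\end{proposition}

We may assume that $p$ lies in no $T_i$. Such points exist: on $z_0z_2=P_1(z_1)$ they are the points $(0,\mu,0)$ with $P_1(\mu)=0$. (The covering lemma in Section 3 of the arXiv version of \cite{And} misses them.) The idea is to forget some coordinates and to push $p$ into a chart by an overshear of the resulting surface. For $d=2$, overshears and isomorphisms between different surfaces of the family were used for the same purpose in \cite{AKP}.

Let $l$ be minimal with $a_l(p)\neq0$, and let $k$ be maximal with $b_k(p)\neq0$. Since $p\notin T_l$, we have $b_{l+1}(p)=0$, and then $(E_{l+1,i})$ gives $b_{i+1}(p)=0$ for all $i>l$. Hence $1\leq k\leq l\leq d$. For $k<m<l$ both $a_m$ and $b_m$ vanish at $p$, so
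\begin{equation}
\label{eqmiddle}
a_m=b_m=z_m\qquad(k<m<l).
\end{equation}
Put
\[
x=a_{k-1},\qquad y=z_k,\qquad w=z_{l+1},\qquad B'=B_{k,l}.
\]
Then $x(p)=w(p)=0$, and $B'\subset\CC[x^{\pm1},y]$ by $(E_{k,i})$. Let $\pi\colon S\to S'=\operatorname{Spec}B'$ be the projection. By Lemma \ref{lemtrunc} it is an isomorphism over the complement of
\[
C=\{a_{k-1}=\dots=a_l=0\}\cup\{b_k=\dots=b_{l+1}=0\}\subset S'.
\]
Note that $\pi(p)\notin C$.

\begin{lemma}
\label{lemcoordinates}
Near $p$, the functions $x,w$ are local coordinates, and $z_k,\dots,z_l$ are constant on $\{x=0\}$.
\end{lemma}
\begin{proof}
The right-hand side of $(E_{m,m})$ is a nonconstant polynomial in $z_m$. So near $p$, either of the conditions $a_{m-1}=0$ and $b_{m+1}=0$ forces $z_m=z_m(p)$. Going up from $m=k$, we find that $z_k,\dots,z_l$ are constant on the curve $\{x=0\}$. Going down from $m=l$, we find the same on the curve $\{w=0\}$. Thus $S'$ contains the lines through $\pi(p)$ parallel to the $w$-axis and to the $x$-axis. As $S'$ is a smooth surface at $\pi(p)$, these lines span its tangent plane.
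\end{proof}

\begin{lemma}
\label{lemdelta}
There is $n\geq1$ such that $\delta=x^n\,\partial/\partial y$ preserves $B'$ and the ideal $(a_{k-1},\dots,a_l)B'$, and satisfies $(\delta w)(p)\neq0$.
\end{lemma}
\begin{proof}
By $(E_{k,l})$ there is a least $j$ with $k\leq j\leq l$ and $R_j(p)=0$. Take $n=j+1-k$. For $k\leq i\leq l$ we have $xz_{i+1}=f_i$, where $f_i=b_kR_k\cdots R_ia_i$ is a polynomial in $z_k,\dots,z_i$. Therefore
\begin{equation}
\label{eqchain}
\delta z_{i+1}=\sum_{m=k}^{i}\frac{\partial f_i}{\partial z_m}\,\frac{\delta z_m}{x}.
\end{equation}
By induction, $\delta z_m\in x^{j+1-m}B'$ for $k\leq m\leq j+1$.

We claim that for $j\leq i\leq l$ the function $\delta z_{i+1}$ lies in $B'$, and even in $a_iB'$ if $i<l$. We use induction on $i$. The terms of \eqref{eqchain} with $m\leq j$ lie in $B'$. Since $f_{m-1}=xz_m$, a term with $m>j$ equals
\[
z_m\,\frac{\partial(R_m\cdots R_ia_i)}{\partial z_m}\,\frac{\delta z_m}{a_{m-1}},
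\]
which lies in $B'$ by the inductive hypothesis. Now let $i<l$. The terms with $m<i$ retain the factor $a_i$, and so does the term with $m=i$. Indeed, if $i>j$, it contains the factor $z_i=a_i$ by \eqref{eqmiddle}. If $i=j$, then $R_j$ vanishes at $z_j(p)=\lambda_j$, so $a_j^2$ divides $f_j$. This proves the claim. Hence $\delta$ preserves $B'$ and the ideal.

For $k\leq m<j$, equation $(E_{k,m})$ shows that $z_m-z_m(p)$ equals $x\,(z_{m+1}-z_{m+1}(p))$ times a unit at $p$. By Lemma \ref{lemcoordinates}, $z_j-z_j(p)$ is divisible by $x$ near $p$. So $s=(y-y(p))/x^n$ is holomorphic at $p$. Since $\delta s=1$, the field $\delta$ does not vanish at $p$. As $\delta x=0$ and $x,w$ are coordinates, $(\delta w)(p)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmove}]
The derivation $\delta$ is locally nilpotent on $B'$ and $\delta^2b_k=0$. By Remark \ref{removershear}, $b_k\delta$ has a flow $\varphi_t$ on $S'$. This flow preserves the first part of $C$ by Lemma \ref{lemdelta}, and it fixes the second part pointwise. Moreover $b_k\,\delta w$ and $a_l$ are nonzero at $p$. Hence, for some small $t\neq0$, the function $h_l=a_lw$ is nonzero at $\varphi_t(\pi(p))$.

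Put $\psi=\varphi_t\circ\pi$ and $h=h_l\circ\psi$. Since $h_l$ vanishes on $C$, we may view $T_l$ as the subset $\{h_l\neq0\}$ of $S'\setminus C$. Then $\psi$ maps $\{h\neq0\}$ biholomorphically onto $T_l$. So $\xi=\psi^\ast\xi_l$ is complete on $\{h\neq0\}$, kills $h$, and is nonzero at $p$.

Choose $N_0$ such that $h_l^{N_0}\xi_l$ preserves $B'$. Its pull-back by $\varphi_t$ is a holomorphic vector field on $S'$, so $h^{N_0}\xi(x)$ and $h^{N_0}\xi(y)$ are holomorphic on $S$. We have $\xi=\xi(x)\,\partial/\partial x+\xi(y)\,\partial/\partial y$, and the two coordinate fields are rational on $S$. Thus Lemma \ref{lemcutoff} applies, and $h^N\xi$ is the required field.

If all $P_i$ have simple roots, we keep $l$ but take $k=1$ and $n=l$ instead. By \eqref{eqchain}, $e_m=\delta z_m/x^{l+1-m}$ lies in $B'$ for $1\leq m\leq l+1$. So $\delta$ again preserves $B'$ and the ideal. At $p$ the same formula gives
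\[
e_1=1,\qquad e_{m+1}=R_1\cdots R_{m-1}\,P_m'(z_m)\,e_m\quad(1\leq m\leq l).
\]
Here $R_i(p)=\tilde P_i(\lambda_i)\neq0$ for $i<l$, and by $(E_{1,m})$ the number $z_m(p)$ is a root of $P_m$, necessarily simple. Hence $(\delta w)(p)=e_{l+1}(p)\neq0$, and the construction above applies. Now $b_k=1$, so $\varphi_t$ and $h^N\xi$ are algebraic.
\end{proof}

\section{Generating a submodule}
\label{secmodule}

In this section $X$ is an irreducible affine variety, $B=\CC[X]$ and $L=\Liealg(X)$. Every nonzero locally nilpotent derivation $D$ of $B$ has a \emph{local slice}, i.e.\ an element $s$ with $Ds\neq0=D^2s$. For such an $s$, the ring $B$ lies in the polynomial ring $\operatorname{Frac}(\ker D)[s]$, see \cite[Principle 11]{Fre}.

\begin{lemma}
\label{lemkey}
Let $D$ be locally nilpotent with local slice $s$, and let $f,g\in\ker D$. Then
\[
W\in L\quad\Longrightarrow\quad f\,D(s)\,W(g)\,D\in L.
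\]
\end{lemma}
\begin{proof}
Put $W'=[D,W]$. From $Dg=0$ we get $[gD,W]=gW'-W(g)D$ and $D(W(g))=W'(g)$. Hence, for any function $u$,
\begin{align*}
[uD,[gD,W]]&=ug[D,W']-gW'(u)D-uW'(g)D+D(u)W(g)D\\
&=[ugD,[D,W]]+D(u)W(g)D.
\end{align*}
For $u=fs$, the fields $D$, $gD$, $uD$ and $ugD$ are complete by Remark \ref{removershear}.
\end{proof}

From now on $X$ is a surface with the following property.
\begin{itemize}
\item[$(\ast)$] There are locally nilpotent derivations $D_1,D_2$ of $B$ with kernels $\CC[x_1]$ and $\CC[x_2]$, where $x_1,x_2$ are algebraically independent.
\end{itemize}
We fix local slices $s_1,s_2$ of $D_1,D_2$. We claim no novelty for the next lemma.

\begin{lemma}
\label{lemfinite}
$B$ is a finite module over $\CC[x_1,x_2]$.
\end{lemma}
\begin{proof}
We have $B\subset\CC(x_1)[s_1]$, and $x_2$ has positive degree in $s_1$. So every $b\in B$ is integral over the integrally closed ring $\CC(x_1)[x_2]$. The minimal polynomial of $b$ over $\CC(x_1,x_2)$ therefore has coefficients in this ring. By symmetry they lie in $\CC(x_1)[x_2]\cap\CC(x_2)[x_1]=\CC[x_1,x_2]$.
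\end{proof}

\begin{proposition}
\label{propideal}
The ideal $I=\{f\in B: f\cdot\VFalg(X)\subset L\}$ has finite codimension in $B$, and $W(I)\subset I$ for all $W\in L$.
\end{proposition}
\begin{proof}
Let $M=\{u\in B:uD_1\in L\}$, so that $1\in M$. For $u\in M$, apply Lemma \ref{lemkey} to $W=uD_1$ with $D=D_2$ and $g=x_2$. Then apply it to the result with $D=D_1$ and $g=x_1$. This gives
\[
c\,\CC[x_1,x_2]\,M\subset M,\qquad c=D_1(s_1)\,D_2(s_2)\,D_1(x_2)\,D_2(x_1)\neq0.
\]
Since $[D_1,uD_1]=D_1(u)D_1$, the space $M$ is invariant under the automorphisms $\sigma_t=\exp(tD_1)$ of $B$. Hence $\sigma_t(c)\,\CC[x_1,\sigma_tx_2]\,M\subset M$. Let $r$ be the degree of $x_2$ in $s_1$. Using these inclusions for $t=0,\dots,r$ in turn, we obtain
\[
\sigma_0(c)\cdots\sigma_r(c)\,B_0\subset M,\qquad B_0=\CC[x_1,\sigma_0x_2,\dots,\sigma_rx_2].
\]
As $\sigma_tx_2=\sum_{i\leq r}t^iD_1^ix_2/i!$, the algebra $B_0$ contains $D_1^{r-1}x_2$, which has degree one in $s_1$. So $B_0$ and $B$ have the same field of fractions. By Lemma \ref{lemfinite}, $B$ is finite over $B_0$, and a common denominator of module generators multiplies $B$ into $B_0$. Thus $c_1B\cdot D_1\subset L$ for some nonzero $c_1\in B$.

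By symmetry, $c_2B\cdot D_2\subset L$ for some nonzero $c_2\in B$. Every vector field $V$ satisfies
\[
V=\frac{V(x_2)}{D_1(x_2)}\,D_1+\frac{V(x_1)}{D_2(x_1)}\,D_2,
\]
because both sides agree on $x_1$ and $x_2$. Hence $0\neq c_1c_2D_1(x_2)D_2(x_1)\in I$.

The invariance of $I$ follows from
\begin{equation}
\label{eqleibniz}
W(f)V=[W,fV]-f[W,V].
\end{equation}
Applying $D_i$ repeatedly to a nonzero element of $I$, we find a nonzero element of $I\cap\CC[x_i]$ for $i=1,2$. By Lemma \ref{lemfinite}, $B/I$ is finite-dimensional.
\end{proof}

\section{Density Property}
\label{secdensity}

\begin{theorem}
\label{thmcriterion}
Let $X$ be a smooth irreducible affine surface satisfying $(\ast)$.
\begin{enumerate}
\item If the complete algebraic vector fields on $X$ have no common zero, then $X$ has the algebraic density property.
\item If the complete holomorphic vector fields on $X$ have no common zero, then $X$ has the density property.
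\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a vector field $W$ preserves an ideal with finite zero set $Z$. For $f$ in the ideal and $p\in Z$, all $W^nf$ vanish at $p$. So the integral curve through $p$ stays in $Z$, which means $W(p)=0$. By Proposition \ref{propideal}, every zero of $I$ is therefore a common zero of the complete algebraic fields. This proves (1).

For (2), let $J$ be the ideal of holomorphic functions $f$ with $f\cdot\VFhol(X)\subset\overline{\Liehol(X)}$. Algebraic vector fields are dense in $\VFhol(X)$, so $I\subset J$ and the zero set of $J$ is finite. By \eqref{eqleibniz}, every complete holomorphic field preserves $J$, so this zero set is empty. Take generators of $I$ and, for each zero of $I$, an element of $J$ that does not vanish there. These finitely many functions have no common zero, so $1\in J$ by Cartan's Theorem B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
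Property $(\ast)$ holds by Remark \ref{remtwo}. Proposition \ref{propmove} and Theorem \ref{thmcriterion}(2) give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{correduced}]
Dubouloz \cite{Dub} proved that such a surface is isomorphic to one given by \eqref{eq1} and \eqref{eq2} in which all $P_i$ have simple roots. Apply Remark \ref{remtwo}, the second part of Proposition \ref{propmove}, and Theorem \ref{thmcriterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
A Gizatullin surface $X$ has two nonzero locally nilpotent derivations with different kernels \cite{Giz,DubML}. Each kernel is the coordinate ring of a smooth affine curve. A general orbit of the other action dominates this curve, which is therefore $\CC$. So $(\ast)$ holds.

Let $A$ be the set of common zeros of the complete algebraic fields. A smooth point at which $I$ does not vanish is not in $A$, and $X$ has finitely many singular points. Hence $A$ is finite. As in the proof of Theorem \ref{thmcriterion}, $A$ contains the zeros of $I$, so $\mathcal I_A^\ell\subset I$ for some $\ell$. This is the algebraic density property relative to $A$. Finally, $A$ is invariant under algebraic automorphisms. If they act transitively, then $A$ is empty and $1\in I$.
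\end{proof}

\section{Geometric Consequences}
\label{secgeom}

The usual consequences of the density property apply to the surfaces of Theorem \ref{thmmain}, see \cite{Var2} and \cite[Chapter 4]{For}. They satisfy the Anders\'en--Lempert theorem and contain Fatou--Bieberbach domains. Their holomorphic automorphisms act $m$-transitively for every $m$. Transitivity is thus a consequence of our proof, whereas the earlier proofs needed it as an input.

Theorem \ref{thmcriterion} reduces the density property of an arbitrary smooth Gizatullin surface to moving finitely many points by complete fields. We do not settle whether this is always possible. Nor do we decide the algebraic density property for all the surfaces of Theorem \ref{thmmain} when the $P_i$ have multiple roots.

\begin{remark}
Lemma \ref{lemkey} holds in every dimension. Let $D_1,\dots,D_m$ be nonzero locally nilpotent derivations on an irreducible affine variety $X$, with $\ker D_{i+1}\not\subset\ker D_i$. By induction on $m$, the lemma gives a function $c\neq0$ with
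\[
c\cdot\ker D_1\cdots\ker D_m\cdot D_m\subset\Liealg(X).
\]
So $\Liealg(X)$ contains a nonzero $\CC[X]$-module as soon as the algebra generated by these kernels contains a nonzero ideal. For such derivations, the functions of degree one required in \cite{KKcrit} and \cite{AFHKS} are not needed to obtain a module.
\end{remark}

\end{document}
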